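\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{assumptions}[lemma]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title[Optimal exponents for multimodal sampling]{How much faster than a random walk can any algorithm sample multimodal densities?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a mixture of two unit Gaussians with means $2R$ apart, Hamiltonian Monte Carlo (HMC) and locally tuned Random Walk Metropolis (RWM) both need about $e^{R^2/2}$ steps. We determine how far any algorithm can improve on this over a natural class containing the example: Gaussians whose log-density is perturbed by an arbitrary $R$-Lipschitz function. If the center of the Gaussian is unknown, no improvement in the exponent is possible. In high dimension every algorithm needs order $e^{R^2/2}$ queries, even with access to all derivatives, and RWM attains this up to polynomial factors. If the center is known, the optimal cost is the \emph{fourth root}, $e^{R^2/8}$, and tempering attains it. More generally, for Gaussian priors and negative log-likelihoods $W$ with $|\nabla W|^2\le\omega(W)$, $\omega$ concave, we find the exact exponent for sampling and for estimating the normalizing constant. Parallel tempering and sequential Monte Carlo both attain it, the latter with no dependence on dimension. Our main tool is a sharp $L^2$ bound for tempering that uses a log-Sobolev inequality for the prior and assumes nothing about the number, shape or weight of the modes.
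\end{abstract}
\maketitle

\section{Introduction}

Multimodality is the best-known obstacle to Markov chain Monte Carlo, and many algorithms have been designed to overcome it. Mangoubi, Pillai and Smith \cite{MPS,MPS2} tested one candidate, HMC, on a mixture of two Gaussians. After rescaling by $R=1/\sigma$, their example is
\begin{equation}\label{eq:mix}
\tfrac12\mathcal N(-R\xi,I)+\tfrac12\mathcal N(R\xi,I),\qquad |\xi|=1.
\end{equation}
In one dimension they showed that ideal HMC and locally tuned RWM both have relaxation time $e^{R^2/2+o(R^2)}$. They also showed that longer trajectories raise the conductance of HMC at most in proportion to their cost. They asked how general this is, and whether other generic algorithms can reduce the exponent, for instance by a factor of two \cite[Section 5.2]{MPS}.

A specific target can always be sampled by an algorithm designed for it, so the last question needs a class of targets. The density \eqref{eq:mix} is proportional to $e^{-U}$ with
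\begin{equation}\label{eq:class}
U(x)=\tfrac12|x-\theta|^2+W(x),\qquad W\text{ is $R$-Lipschitz},
\end{equation}
where $\theta=0$ and $W(x)=-\log\cosh(R\langle\xi,x\rangle)$. Such log-Lipschitz perturbations are a standard setting for going beyond log-concavity \cite{AS,FMS,BP}. They include every mixture of unit Gaussians with means in a ball of radius $R$ \cite{CCN}, and every posterior with a standard Gaussian prior and an $R$-Lipschitz log-likelihood.

We find the optimal exponent over this class among all algorithms that query $U$ and its derivatives. Suppose it is known that $|\theta|\le r$, where $0\le r\le R$. Theorem \ref{thm:lip} shows that in every dimension $d\ge R^6$ the optimal number of queries is
\[
e^{(R+r)^2/8},\quad\text{up to a factor polynomial in $R$.}
\]
The two extreme cases answer the question in our title.
\begin{enumerate}
\item When $r=R$ the exponent is $R^2/2$, and RWM attains it. So the failure of HMC to improve the exponent is shared by \emph{every} algorithm. The hard targets are exponentially close in total variation to translates of \eqref{eq:mix}.
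\item When $r=0$ the exponent is $R^2/8$, and tempering attains it. Tempering thus divides the worst-case exponent of RWM and HMC by four, and nothing does better.
\end{enumerate}

\subsection{Tempering Results}
Most of our work goes into the upper bound, which holds much more generally. Let the target be proportional to $e^{-W}\nu$, where the prior $\nu$ satisfies a log-Sobolev inequality. Suppose that the loss $W\ge0$ has prior mean at most $B$ and that $|\nabla W|^2\le\omega(W)$ for a concave function $\omega$. Define
\begin{equation}\label{eq:Delta}
\tau=\max_{0\le v\le B}\Big\{\sqrt{2(B-v)}-\int_v^B\frac{dw}{\sqrt{\omega(w)}}\Big\},\qquad \Delta=\Delta(\omega,B)=\frac{\tau^2}{2}.
\end{equation}
Theorem \ref{thm:pt} shows that parallel tempering has spectral gap at least $e^{-\Delta}$, up to a polynomial factor. Theorem \ref{thm:main} shows that for Gaussian priors $e^{\Delta}$ is the query complexity of sampling and of estimating the normalizing constant, again up to a polynomial factor. Constant $\omega$ gives Lipschitz losses. Linear $\omega$ gives nonlinear least squares, where the exponent is $B(\sqrt\kappa-1)/(\sqrt\kappa+1)$ for a natural condition number $\kappa$.

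\subsection*{When is tempering known to help?}
Most guarantees start from a description of the modes. They assume a partition into rapidly mixing pieces \cite{MZ,WSH,Sch}, a mixture representation \cite{GLR,LS}, or a fixed potential at low temperature \cite{Son}. The recent bounds of Rudzis \cite{Rud} avoid decompositions and are expressed through the partition function. They are polynomial when the scaled energy has a bounded second moment along the path, but they do not identify an optimal exponent. In the other direction, tempering can be exponentially slow \cite{WSH2,CKSV}. Our results say that on the classes above its worst case is exactly as bad as the problem itself.

For the class \eqref{eq:class}, the best earlier exponent that we know is $R^2/2$. It comes from reflection coupling of the Langevin diffusion \cite{CW,Eb}, or from importance sampling when $\theta$ is known \cite{CD}. Exponential lower bounds for all algorithms appear in \cite{GLR,HZ} for other classes, without matching constants in the exponent. Lower bounds for local chains with Gaussian priors appear in \cite{BMNW}.

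Several of our ideas have precedents. Hiding a mode in a random direction is the device of Ge, Lee and Risteski \cite{GLR}. That tempering is governed by how much mass a mode keeps when heated is the idea of \emph{persistence} in \cite{WSH2}, and moving one replica down the ladder is the basic path in \cite{MZ,WSH}. Reducing sequential Monte Carlo to norm bounds on its propagators follows \cite{EM,Sch}. The new step is Proposition \ref{prop:heat}, a sharp bound on these propagators. Its proof is a version of Herbst's argument (see \cite[Section 5.4]{BGL}), applied to a distribution that is only \emph{locally} in equilibrium.

\subsection{Guide to Paper}
Section \ref{sec:alg} defines the query model and the algorithms. Section \ref{sec:main} states the general results, Section \ref{sec:ex} applies them to two classes of targets, and Section \ref{sec:disc} lists open problems. The appendices contain the proofs.

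\subsection{Basic Notation}
We write $\gamma=\mathcal N(0,I)$ on $\R^d$, $\Phi$ for the standard normal distribution function, and $\mu(f)=\int f\,d\mu$. The letters $c,C$ denote positive universal constants that may change from line to line; $n_0,C_0,C_1$ are fixed universal constants. We use Gaussian concentration in the form $\gamma(e^{f-\gamma(f)})\le e^{G^2/2}$ and $\gamma(f-\gamma(f)>t)\le e^{-t^2/(2G^2)}$ for $G$-Lipschitz $f$.

\section{Algorithms and Notation}\label{sec:alg}

\subsection{Query Complexity}
A \emph{query} at $x$ reveals the germ of the potential $U$ at $x$, and hence its value and all derivatives that exist. An algorithm may be randomized and adaptive, and may compute without limit between queries. For a class $\mathcal F$ of potentials, $Q(\mathcal F)$ is the least $N$ for which some algorithm with at most $N$ queries outputs, for every $U\in\mathcal F$, a point whose law is within $1/4$ of $\pi\propto e^{-U}$ in total variation. This model covers numerically integrated HMC with any tuning, NUTS, and Riemannian HMC with a metric built from derivatives of $U$. Our upper bounds use only the values of $U$.

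\subsection{Local Kernels}
Let $Z\sim\gamma$. With step size $h$, the RWM kernel proposes $x+hZ$ and the preconditioned Crank--Nicolson (pCN) kernel \cite{CRSW} proposes $\sqrt{1-h^2}\,x+hZ$. Both accept by the Metropolis--Hastings rule. All our kernels are \emph{lazy}: they do nothing with probability $1/2$, so their spectra lie in $[0,1]$. For a kernel $P$ reversible with respect to $\mu$, set
\[
\cE(u)=\langle u,(I-P)u\rangle_{L^2(\mu)}=\tfrac12\iint(u(y)-u(x))^2P(x,dy)\mu(dx).
\]
The spectral gap is $\inf\cE(u)/\Var_\mu(u)$, and the relaxation time is its reciprocal.

\subsection{Tempering Algorithms}
Given a prior $\nu$, a loss $W$ and an integer $K$, put
\[
\delta=1/K,\qquad \beta_k=k\delta,\qquad Z_k=\nu(e^{-\beta_kW}),\qquad \pi_k=Z_k^{-1}e^{-\beta_kW}\nu\qquad(0\le k\le K).
\]
Thus $\pi_0=\nu$, and $\pi=\pi_K$ is the target. Let $P_k$ be a local kernel targeting $\pi_k$, and let $\|\cdot\|_k$ be the norm of $L^2(\pi_k)$.

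\emph{Parallel tempering} \cite{Gey} has state $(x_0,\dots,x_K)$ and stationary law $\Pi=\pi_0\otimes\dots\otimes\pi_K$. Each step makes one of $2K+1$ moves, chosen uniformly: an update of some $x_k$ by $P_k$, or a lazy Metropolis swap of some pair $x_{k-1},x_k$.

\emph{Sequential Monte Carlo} (SMC) \cite{DDJ} starts with $N$ independent particles from $\nu$ and with $\hat Z_0=1$. Write $\eta_k$ for the empirical measure of generation $k$. For $k=1,\dots,K$, it sets $\hat Z_k=\hat Z_{k-1}\eta_{k-1}(e^{-\delta W})$. Each of the $N$ new particles then independently picks a parent with probability proportional to $e^{-\delta W}$, and takes $m$ steps of $P_k$ from there. The output is $\hat Z_K$ and a draw from $\eta_K$.

\section{The Complexity of Tempering}\label{sec:main}

The exponent \eqref{eq:Delta} comes from two heuristics.
\begin{enumerate}
\item Let $W$ equal $B$ on one side of a hyperplane at distance $a$ from the origin, and fall as fast as allowed on the other side. The far side carries substantial posterior mass roughly when $a\le\tau$. If the hyperplane is random, finding the far side takes about $e^{a^2/2}$ guesses.
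\item No mode can be hidden better. If a metastable region has very small prior mass, the log-Sobolev inequality forces $W$ to be steep on it. The gradient bound then limits how much weight the region can lose when it is heated.
\end{enumerate}

\subsection{Assumptions}
\begin{assumptions}\label{ass}
Fix $B\ge1$ and a concave $\omega:[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$.
\begin{enumerate}
\item \textbf{Prior:} $\nu\propto e^{-V}$, where $\nabla V$ is $L$-Lipschitz, and $\Ent_\nu(f^2)\le2\nu(|\nabla f|^2)$ for all bounded locally Lipschitz $f$. Here $\Ent_\nu(f)=\nu(f\log f)-\nu(f)\log\nu(f)$.
\item \textbf{Loss:} $W\ge0$ is locally Lipschitz, $|\nabla W|^2\le\omega(W)$ almost everywhere, and $\nu(W)\le B$.
\end{enumerate}
\end{assumptions}

Part (1) holds for $\gamma$ and for smooth $1$-strongly convex $V$, and it implies $\Var_\nu(f)\le\nu(|\nabla f|^2)$ \cite[Chapter 5]{BGL}. Concavity makes $\omega$ nondecreasing and $\omega^{-1/2}$ integrable at $0$.

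It costs little to assume also that $W\le M$. Indeed $\min(W,M)$ satisfies part (2), and $\nu(e^{-W})\ge e^{-B}$. So if $M=B+\log(1/\epsilon)$, this truncation changes the normalizing constant by a factor of at most $1+\epsilon$, and the target by at most $\epsilon$ in total variation.

When $W\le M$, we fix an integer $n\ge\max(M,\omega(M),n_0)$. Then $W$ is $\sqrt n$-Lipschitz. We use the following tuning:
\begin{equation}\label{eq:tune}
K=n^2,\qquad m=\Big\lceil \frac{C_0n^2}{h^{2}}\Big\rceil,\qquad
h=\begin{cases}((L+n)d)^{-1/2}&\text{for RWM},\\ 1/(4n)&\text{for pCN (only when $\nu=\gamma$)}.\end{cases}
\end{equation}

\subsection{Main Bounds}
Define the \emph{heating operator}
\[
T_ku=\frac{d\pi_k}{d\pi_{k-1}}\,P_k^mu .
\]
It runs the distribution $u\pi_k$ for $m$ steps at level $k$, and returns the density of the result with respect to $\pi_{k-1}$. In particular $\pi_{k-1}(T_ku)=\pi_k(u)$. The number $m$ is polynomial, and so is typically far below the mixing time of $P_k$.

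\begin{prop}[Stability under heating]\label{prop:heat}
Let Assumptions \ref{ass} hold, with $W\le M$ and the tuning \eqref{eq:tune}. Fix $j\le K$ and a bounded function $u_j\ge0$; for pCN take $u_j\equiv1$. Define $u_{k-1}=T_ku_k$. Then
\[
\|u_k\|_k^2\le Ce^{\Delta}\|u_j\|_j^2\qquad\text{for all }0\le k\le j.
\]
\end{prop}

The proof is in Appendix \ref{app:heat}. Both of our upper bounds follow from this estimate.

\begin{thm}[Spectral gap of parallel tempering]\label{thm:pt}
Let Assumptions \ref{ass} hold, with $W\le M$. Parallel tempering with RWM kernels and the tuning \eqref{eq:tune} has relaxation time at most
\[
C\,n^{10}(L+n)\,d\,e^{\Delta}.
\]
\end{thm}

The proof is in Appendix \ref{app:pt}. The law $\nu^{\otimes(K+1)}$ has density at most $e^{(K+1)M}$ with respect to $\Pi$. From this start, accuracy $\epsilon$ therefore takes $O(n^3+\log(1/\epsilon))$ relaxation times.

\begin{thm}[Optimal exponent]\label{thm:main}
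Let $\nu=\gamma$, and consider all losses that satisfy part (2) of Assumptions \ref{ass}.
\begin{enumerate}
\item[(a)] Let $0<\epsilon<1/2$, $M=B+\log(8/\epsilon)$ and $n=\lceil\max(M,\omega(M),n_0)\rceil$. In every dimension, SMC with pCN kernels, applied to $\min(W,M)$, needs at most
\[
C\,n^{10}\epsilon^{-4}e^{\Delta}
\]
evaluations of $W$ to output a point with law within $\epsilon$ of $\pi$ in total variation, and an estimate of $\gamma(e^{-W})$ with relative error at most $\epsilon$ with probability at least $1-\epsilon$.
\item[(b)] Let $d\ge B^2$. Suppose an algorithm makes at most $N$ queries, and either samples every such target to accuracy $1/4$, or estimates every $\gamma(e^{-W})$ to relative error $1/4$ with probability at least $3/4$. Then
\[
N+1\ge c\,B^{-1/2}e^{\Delta}.
\]
\end{enumerate}
\end{thm}

The two parts are proved in Appendices \ref{app:smc} and \ref{app:lower}.

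\section{Examples and Applications}\label{sec:ex}

\subsection{Application: Lipschitz Perturbations of a Gaussian}
If $\omega\equiv R^2$ and $B\ge R^2/2$, then $\tau=\max_{0\le t\le B}(\sqrt{2t}-t/R)=R/2$. Hence $\Delta=R^2/8$, whatever the value of $B$. Let $\cL_d(R,r)$ be the class of potentials \eqref{eq:class} on $\R^d$ with $|\theta|\le r$.

\begin{thm}[Tempering, RWM and all other algorithms]\label{thm:lip}
Let $R\ge5$ and $0\le r\le R$.
\begin{enumerate}
\item[(a)] For every $d$, we have $Q(\cL_d(R,r))\le CR^{20}e^{(R+r)^2/8}$.
\item[(b)] For $d\ge R^6$, we have $Q(\cL_d(R,r))+1\ge c\,e^{(R+r)^2/8}$. The hard targets are within $e^{-(R+r)^2/8}$ in total variation of an equal mixture of two unit Gaussians with means $R+r$ apart.
\item[(c)] For every potential in $\cL_d(R,R)$, RWM with $h^2=1/((1+R^2)d)$ has relaxation time at most $CdR^3e^{R^2/2}$. Started from $\gamma$, it reaches accuracy $1/4$ in at most $CdR^5e^{R^2/2}$ steps.
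\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:ex}. Parts (b) and (c) show that RWM has the optimal exponent on $\cL_d(R,R)$ whenever $R^6\le d\le e^{o(R^2)}$. The class $\cL_d(R,0)$ contains \eqref{eq:mix}, so by \cite{MPS,MPS2} the worst-case exponent of HMC and of locally tuned RWM there is still at least $R^2/2$. Tempering reduces it to $R^2/8$.

\begin{remark}
The lower bounds do not rely on a lack of smoothness. The hard losses may be convolved with a smooth symmetric probability density of very small support. This preserves each class (by Jensen's inequality in Theorem \ref{thm:main}), and changes the masses and the cone angle in the proofs by arbitrarily small amounts.
\end{remark}

\subsection{Application: Nonlinear Least Squares}
Consider a Bayesian inverse problem with prior $\gamma$ and loss $W(x)=|\mathcal G(x)-y|^2/(2\sigma^2)$, where the forward map $\mathcal G$ has Lipschitz constant at most $\ell>0$. Put $\kappa=1+\ell^2/\sigma^2$. For linear $\mathcal G$, this bounds the condition number of the posterior.

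\begin{cor}\label{cor:ls}
Over all such problems with $\gamma(W)\le B$, both parts of Theorem \ref{thm:main} hold with
\[
\Delta=B\,\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.
\]
\end{cor}

\begin{proof}
These losses satisfy $|\nabla W|^2\le2(\kappa-1)W$. Conversely, each nonnegative locally Lipschitz $W$ with this property arises from $\mathcal G=\sigma\sqrt{2W}$ and $y=0$. For $\omega(w)=2(\kappa-1)w$, the Cauchy--Schwarz inequality gives
\[
\tau=\max_{0\le v\le B}\Big\{\sqrt{2(B-v)}+\sqrt{\tfrac{2v}{\kappa-1}}\Big\}-\sqrt{\tfrac{2B}{\kappa-1}}=\sqrt{2B}\,\frac{\sqrt\kappa-1}{\sqrt{\kappa-1}}.\qedhere
\]
\end{proof}

For comparison, rejection sampling from the prior can cost $e^{B}$. The exponent in Corollary \ref{cor:ls} is about $B(\kappa-1)/4$ when $\kappa$ is near $1$, and tends to $B$ as the noise vanishes.

\section{Discussion and Open Problems}\label{sec:disc}

Our results concern the worst case over a class. They do not compare HMC and RWM target by target, as in Open Question 2 of \cite{MPS}, and individual targets can be much easier. For example, tempering samples exact mixtures of a few Gaussian translates in polynomial time \cite{GLR}. Theorem \ref{thm:lip}(b) shows that an exponentially small change in total variation, within the class \eqref{eq:class}, can destroy this. We have made no effort to optimize the polynomial factors.

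\textbf{Open Problem 1:} Our lower bounds need $d$ to be polynomially large. What is the exponent for $\cL_d(R,0)$ when $d$ is proportional to $R^2$?

\textbf{Open Problem 2:} Suppose that $W$ is $R$-Lipschitz and that its Hessian is also bounded by a fixed constant larger than $1$. What is the optimal exponent, and do gradients then give an advantage over tempering?

\begin{thebibliography}{99}
\bibitem{AS} S. Aida and I. Shigekawa. Logarithmic Sobolev inequalities and spectral gaps: perturbation theory. \emph{J. Funct. Anal.} 126, 1994.
\bibitem{ALPW} C. Andrieu, A. Lee, S. Power and A. Q. Wang. Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. arXiv:2211.08959.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BMNW} A. S. Bandeira, A. Maillard, R. Nickl and S. Wang. On free energy barriers in Gaussian priors and failure of cold start MCMC for high-dimensional unimodal distributions. arXiv:2209.02001.
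\bibitem{BP} G. Brigati and F. Pedrotti. Heat flow, log-concavity, and Lipschitz transport maps. \emph{Electron. Commun. Probab.} 30, 2025.
\bibitem{CD} S. Chatterjee and P. Diaconis. The sample size required in importance sampling. \emph{Ann. Appl. Probab.} 28, 2018.
\bibitem{CKSV} O. Chehab, A. Korba, A. Stromme and A. Vacher. Provable convergence and limitations of geometric tempering for Langevin dynamics. arXiv:2410.09697.
\bibitem{CCN} H.-B. Chen, S. Chewi and J. Niles-Weed. Dimension-free log-Sobolev inequalities for mixture distributions. arXiv:2102.11476.
\bibitem{CW} M.-F. Chen and F.-Y. Wang. Estimation of spectral gap for elliptic operators. \emph{Trans. Amer. Math. Soc.} 349, 1997.
\bibitem{CRSW} S. L. Cotter, G. O. Roberts, A. M. Stuart and D. White. MCMC methods for functions: modifying old algorithms to make them faster. \emph{Statist. Sci.} 28, 2013.
\bibitem{DDJ} P. Del Moral, A. Doucet and A. Jasra. Sequential Monte Carlo samplers. \emph{J. R. Stat. Soc. B} 68, 2006.
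\bibitem{Eb} A. Eberle. Reflection couplings and contraction rates for diffusions. \emph{Probab. Theory Related Fields} 166, 2016.
\bibitem{EM} A. Eberle and C. Marinelli. Quantitative approximations of evolving probability measures and sequential Markov chain Monte Carlo methods. arXiv:1010.1696.
\bibitem{FMS} M. Fathi, D. Mikulincer and Y. Shenfeld. Transportation onto log-Lipschitz perturbations. \emph{Calc. Var. Partial Differential Equations} 63, 2024.
\bibitem{GLR} R. Ge, H. Lee and A. Risteski. Simulated tempering Langevin Monte Carlo II: an improved proof using soft Markov chain decomposition. arXiv:1812.00793.
\bibitem{Gey} C. J. Geyer. Markov chain Monte Carlo maximum likelihood. \emph{Proc. 23rd Symposium on the Interface}, 1991.
\bibitem{HZ} Y. He and C. Zhang. On the query complexity of sampling from non-log-concave distributions. \emph{COLT}, 2025.
\bibitem{LS} H. Lee and M. Santana-Gijzen. Convergence bounds for sequential Monte Carlo on multimodal distributions using soft decomposition. arXiv:2405.19553.
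\bibitem{MZ} N. Madras and Z. Zheng. On the swapping algorithm. \emph{Random Structures Algorithms} 22, 2003.
\bibitem{MPS} O. Mangoubi, N. S. Pillai and A. Smith. Does Hamiltonian Monte Carlo mix faster than a random walk on multimodal densities? arXiv:1808.03230.
\bibitem{MPS2} O. Mangoubi, N. S. Pillai and A. Smith. Simple conditions for metastability of continuous Markov chains. \emph{J. Appl. Probab.} 58, 2021.
\bibitem{Rud} P. Rudzis. Spectral gap bounds for parallel tempering derived from the partition function. arXiv:2612.04551.
\bibitem{Sch} N. Schweizer. Non-asymptotic error bounds for sequential MCMC methods in multimodal settings. arXiv:1205.6733.
\bibitem{Son} S. Son. Rapid convergence of tempering chains to multimodal Gibbs measures. arXiv:2604.04823.
\bibitem{Tk} T. Tkocz. An upper bound for spherical caps. \emph{Amer. Math. Monthly} 119, 2012.
\bibitem{WSH} D. B. Woodard, S. C. Schmidler and M. Huber. Conditions for rapid mixing of parallel and simulated tempering on multimodal distributions. \emph{Ann. Appl. Probab.} 19, 2009.
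\bibitem{WSH2} D. B. Woodard, S. C. Schmidler and M. Huber. Sufficient conditions for torpid mixing of parallel and simulated tempering. \emph{Electron. J. Probab.} 14, 2009.
\end{thebibliography}

\appendix
\section{Main Theoretical Results}

\subsection{Smoothing Lemmas}
We first show that a function with small Metropolis Dirichlet form is close to a function with small gradient. This replaces conductance arguments such as those of \cite{ALPW}, which would double our exponents through Cheeger's inequality. In this subsection, $\|\cdot\|$ is the norm of $L^2(\mu)$.

\begin{lemma}\label{lem:rwm}
Let $\mu\propto e^{-V-\Psi}$, where $\nabla V$ is $L$-Lipschitz and $\Psi$ is $G$-Lipschitz. Let $P$ be RWM with $h^2\le1/((L+G^2)d)$. For every bounded measurable $u$ there is a bounded locally Lipschitz $g$ with
\[
\|u-g\|^2+h^2\|\nabla g\|^2\le C\cE(u).
\]
If $u\ge0$, then $g\ge0$ and $\mu(g)\le C\mu(u)$.
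\end{lemma}

\begin{proof}
We average $u$ over proposals that are not too far uphill. Let $\zeta(x)$ be the projection of $h\nabla V(x)$ onto the unit ball. Its Lipschitz constant is at most $hL\le1/h$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $q$ be the density of $\mathcal N(0,\vartheta I)$, where $\vartheta=d/(d+2)\ge1/3$. With $z=(y-x)/h$, define
\[
k(x,y)=h^{-d}q(z)\,\chi\big(\langle\zeta(x),z\rangle+|\zeta(x)|^2\big)^2 .
\]
Its mass $\bar k(x)=\int k(x,y)\,dy$ lies between $\Phi(-\sqrt3)$ and $1$. Set $S(x,dy)=k(x,y)\,dy/\bar k(x)$ and $g=Su$.

Suppose $k(x,y)>0$. Then $h\langle\nabla V(x),z\rangle\le1$, as one checks separately for $|\zeta(x)|<1$ and $|\zeta(x)|=1$. The increase in $V+\Psi$ from $x$ to $y$ is therefore at most
\[
1+\frac{|z|^2}{2d}+\frac{|z|}{\sqrt d}\le\frac32+\frac{|z|^2}{d}.
\]
Also $q(z)$ is at most $e^{1-|z|^2/d}$ times the standard Gaussian density. Hence $S(x,dy)\le CP(x,dy)$. This gives $\|u-g\|^2\le C\cE(u)$, and the claims for $u\ge0$.

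The function $g$ is locally Lipschitz. Fix a point $x$ where $\zeta$ is differentiable and a unit vector $v$, and let $\partial_v$ denote the derivative in $x$ with $y$ fixed. Then
\[
|\partial_v\sqrt k|\le C\sqrt{h^{-d}q(z)}\,\big(h^{-1}|\langle z,v\rangle|+|\langle\partial_v\zeta,z\rangle|+h^{-1}\big),
\]
so $\int(\partial_v\sqrt k)^2dy\le Ch^{-2}$. Since $\partial_vg(x)=\bar k(x)^{-1}\int(u(y)-g(x))\,\partial_vk\,dy$, the Cauchy--Schwarz inequality gives
\[
h^2|\partial_vg(x)|^2\le C\int(u(y)-g(x))^2S(x,dy)\le C\int(u(y)-u(x))^2P(x,dy).
\]
Take the supremum over $v$ and integrate over $x$.
\end{proof}

If $\mu$ satisfies $\Var_\mu(g)\le A\|\nabla g\|^2$ for all such $g$, then the lemma gives
\begin{equation}\label{eq:gap}
\Var_\mu(u)\le2\Var_\mu(g)+2\|u-g\|^2\le C(1+Ah^{-2})\,\cE(u).
\end{equation}

\begin{lemma}\label{lem:pcn}
Let $0\le W\le n$ be $\sqrt n$-Lipschitz, let $\mu\propto e^{-\beta W}\gamma$ with $0\le\beta\le1$, and let $P$ be pCN with $h=1/(4n)$. If $0\le u\le e^n$, there is a bounded smooth $g\ge0$ with
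\[
\|u-g\|^2+h^2\|\nabla g\|^2\le C(\cE(u)+e^{-n}),\qquad \mu(g)\le C(\mu(u)+e^{-n}).
\]
\end{lemma}

\begin{proof}
Let $Y=\sqrt{1-h^2}\,X+hZ$ and $g(x)=\E[u(Y)\mid X=x]$. Then
\[
\nabla g(x)=h^{-1}\sqrt{1-h^2}\;\E[(u(Y)-u(x))Z\mid X=x],
\]
so $|u-g|^2+h^2|\nabla g|^2\le2\E[(u(Y)-u(x))^2\mid X=x]$ at every $x$.

If $X\sim\gamma$, then $(X+Y)/2$ and $D=(Y-X)/2$ are independent, and $D$ is a centered isotropic Gaussian with variance at most $h^2/2$ per coordinate. Given $X+Y$, the difference $W(Y)-W(X)$ is an odd, $2\sqrt n$-Lipschitz function of $D$. So the event $|W(Y)-W(X)|>1$ has probability at most $2e^{-1/(4nh^2)}=2e^{-4n}$. If instead $X\sim\mu$, its probability is at most $2e^{-3n}$, because $\mu\le e^n\gamma$. This event contributes at most $2e^{-n}$ to each of $\E(u(Y)-u(X))^2$ and $\E u(Y)$. Off this event the acceptance probability is at least $1/e$, so the remaining contributions are at most $C\cE(u)$ and $C\mu(Pu)=C\mu(u)$.
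\end{proof}

\subsection{Proof of Proposition \ref{prop:heat}}\label{app:heat}
The next lemma makes the second heuristic of Section \ref{sec:main} precise.

\begin{lemma}\label{lem:ee}
In the setting of Proposition \ref{prop:heat}, let $u\ge0$ be bounded, with $\pi_k(u)=1$ and $\cE_k(u)\le2\|u\|_k^2/m$, where $\cE_k$ is the Dirichlet form of $P_k$. For pCN assume also $u\le e^n$. Then there is $w\in[0,M]$ such that
\[
\Big|w-\frac{\pi_k(u^2W)}{\pi_k(u^2)}\Big|\le1,\qquad \log\frac{\|u\|_k^2}{Z_k}\le\beta_kw+\frac{\beta_k^2}2\omega(w)+C_1 .
\]
\end{lemma}

\begin{proof}
We drop the index $k$ from $\beta_k$ and from norms. Note that $\|u\|\ge1$. If $C_0$ and $n_0$ are large enough, Lemma \ref{lem:rwm} or \ref{lem:pcn} gives $g\ge0$ with $\pi_k(g)\le C$ and
\[
\|u-g\|^2+\|\nabla g\|^2\le\|u\|^2/(4n)^2 .
\]
Hence $\|g\|\ge\|u\|/2$ and $\|\nabla g\|\le\|g\|/(2n)$. The unit vectors $u/\|u\|$ and $g/\|g\|$ are within $1/(2n)$ in $L^2(\pi_k)$, so their squares are within $1/n$ in $L^1(\pi_k)$. Define the probability measure $\mu=g^2\pi_k/\|g\|^2$ and put $w=\mu(W)$. The first claim follows since $0\le W\le n$.

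Write $\mu=f^2\nu$, where $f=ge^{-\beta W/2}/(\|g\|\sqrt{Z_k})$. By Jensen's inequality,
\[
\mu(\log g^2)\ge-2\log\mu(1/g)=2\log\|g\|^2-2\log\pi_k(g).
\]
Therefore
\[
\Ent_\nu(f^2)=\mu(\log g^2)-\log\|g\|^2-\log Z_k-\beta w\ge\log\frac{\|u\|^2}{Z_k}-\beta w-C .
\]
By concavity, $\mu(|\nabla W|^2)\le\omega(w)\le n$. The log-Sobolev and triangle inequalities now give
\[
\Ent_\nu(f^2)\le2\Big(\frac{\|\nabla g\|}{\|g\|}+\frac\beta2\sqrt{\omega(w)}\Big)^2\le\frac{\beta^2}2\omega(w)+1 .
\]
Comparing the last two displays proves the second claim. We take $C_1\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:heat}]
We may assume that $j\ge1$ and $\pi_j(u_j)=1$. Then $\pi_k(u_k)=1$ for all $k\le j$. For pCN we have $u_k\le e^M$, since $d\pi_k/d\pi_{k-1}\le e^{\delta M}$. We will track
\[
\Lambda_k=\log(\|u_k\|_k^2/Z_k)
\]
and compare it with an explicit sequence $a_k$.

\emph{Step 1: the comparison sequence.} Put $b=-\beta_j^{-1}\log Z_j$. By Jensen's inequality,
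\begin{equation}\label{eq:jensen}
0\le b\le\nu(W)\le\min(B,M),\qquad \log Z_k\le-\beta_kb\quad(k\le j).
\end{equation}
Define
\[
s(v)=\tau+\int_v^b\frac{dw}{\sqrt{\omega(w)}}\quad(0\le v\le b),\qquad a_k=\min_{0\le v\le b}\Big\{\beta_kv+\frac{s(v)^2}2\Big\},
\]
and let $v_k$ attain the minimum. Evaluating \eqref{eq:Delta} at $v+B-b$ and using that $\omega$ is nondecreasing, we get $s(v)\ge\sqrt{2(b-v)}$. This gives the first inequality below, and the choice $v=b$ gives the second:
\begin{equation}\label{eq:ends}
a_j\ge\beta_jb,\qquad a_k\le\beta_kb+\Delta .
\end{equation}
If $v_k>0$, the left derivative of the objective at $v_k$ is at most $0$. That is,
\begin{equation}\label{eq:foc}
\beta_k^2\,\omega(v_k)\le s(v_k)^2 .
\end{equation}
Finally, using $v_{k-1}$ and $v_k$ as competitors for each other gives $a_{k-1}+\delta v_k\le a_k\le a_{k-1}+\delta v_{k-1}$. In particular $v_{k-1}\ge v_k$.

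\emph{Step 2: one level.} Let $D_k=\max(C_1,\Lambda_k-a_k)$. We claim that for $1\le k\le j$,
\begin{equation}\label{eq:step}
\Lambda_{k-1}\le a_k-\delta v_k+D_k+2\delta .
\end{equation}
Put $u=P_k^mu_k$ and $\Lambda=\log(\|u\|_k^2/Z_k)$, so that $\Lambda\le\Lambda_k\le a_k+D_k$. The definition of $T_k$ gives the identity
\begin{equation}\label{eq:id}
\Lambda_{k-1}=\Lambda+\log\frac{\pi_k(u^2e^{-\delta W})}{\pi_k(u^2)}.
\end{equation}
If $\|u\|_k^2\le\|u_k\|_k^2/e$, then $\Lambda_{k-1}\le\Lambda\le\Lambda_k-1$. This implies \eqref{eq:step}, because $\delta v_k\le\delta M\le1$.

Otherwise, the bound $\lambda^{2m}(1-\lambda)\le1/(2m)$ on $[0,1]$ and the spectral theorem give $\cE_k(u)\le\|u_k\|_k^2/(2m)\le2\|u\|_k^2/m$. Take $w$ from Lemma \ref{lem:ee}. Applying Hoeffding's lemma in \eqref{eq:id}, and using $\delta M^2\le1$, we get
\[
\Lambda_{k-1}\le\Lambda-\delta(w-1)+\delta^2M^2/8\le\Lambda-\delta w+2\delta .
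\]
If $w\ge v_k$, then \eqref{eq:step} follows from $\Lambda\le a_k+D_k$. If $w<v_k$, then Lemma \ref{lem:ee}, monotonicity of $\omega$ and \eqref{eq:foc} give
\[
\Lambda-\delta w\le\beta_{k-1}w+\frac{\beta_k^2}2\omega(w)+C_1\le\beta_{k-1}v_k+\frac{s(v_k)^2}2+C_1=a_k-\delta v_k+C_1,
\]
and \eqref{eq:step} follows again.

\emph{Step 3: summation.} By \eqref{eq:step} and the end of Step 1,
\[
D_{k-1}\le D_k+\delta(v_{k-1}-v_k)+2\delta .
\]
Summing gives $D_k\le D_j+\delta M+2\le D_j+3$. By \eqref{eq:ends}, $D_j\le C_1+\log\|u_j\|_j^2$. Using \eqref{eq:jensen} and \eqref{eq:ends}, we conclude that
\[
\log\|u_k\|_k^2=\Lambda_k+\log Z_k\le a_k+D_k-\beta_kb\le\Delta+C_1+3+\log\|u_j\|_j^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:pt}}\label{app:pt}
Norms and inner products here are those of $L^2(\Pi)$. The kernel $P_k$ acts on coordinate $k$, and $\mathsf s_k$ exchanges coordinates $k-1$ and $k$. Fix a bounded $F$, and let $\mathcal D$ be the sum of the Dirichlet forms of the $2K+1$ moves at $F$. The Dirichlet form of parallel tempering is $\mathcal D/(2K+1)$. We have three bounds:
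\begin{equation}\label{eq:three}
\|(I-P_k^m)F\|^2\le m\mathcal D,\qquad \|F-F\circ\mathsf s_k\|^2\le4e\mathcal D,\qquad \|F-\E[F\mid x_1,\dots,x_K]\|^2\le Cm\mathcal D .
\end{equation}
The first follows from $(1-\lambda^m)^2\le m(1-\lambda)$ on $[0,1]$. The second holds because a proposed swap is accepted with probability at least $e^{-\delta M}\ge1/e$. The third is \eqref{eq:gap} for the prior.

For $0\le j\le K$, let
\[
F_j=\E[F\mid x_j,\dots,x_K]-\E[F\mid x_{j+1},\dots,x_K].
\]
Then $\Var_\Pi F=\sum_j\|F_j\|^2$ and $\|F_j\|^2=\langle F_j,F\rangle$. Fix $j$. Regard $u_j=F_j$ as a function of $x_j$, with $x_{j+1},\dots,x_K$ as parameters, and define
\[
u_{k-1}=T_ku_k,\qquad G_k=u_k(x_k)\prod_{i=k+1}^j\frac{d\pi_{i-1}}{d\pi_i}(x_i)\qquad(0\le k\le j).
\]
Thus $G_j=F_j$. Comparing coordinates, we see that $\mathsf s_k$ maps the signed measure $(P_k^mG_k)\Pi$ to $G_{k-1}\Pi$. Hence
\begin{equation}\label{eq:tele}
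\langle G_k,F\rangle-\langle G_{k-1},F\rangle=\langle G_k,(I-P_k^m)F\rangle+\langle P_k^mG_k,F-F\circ\mathsf s_k\rangle .
\end{equation}
Also $\pi_0(u_0)=\pi_j(u_j)=0$, so $\langle G_0,F\rangle=\langle G_0,F-\E[F\mid x_1,\dots,x_K]\rangle$.

By Hoeffding's lemma,
\[
\Big\|\frac{d\pi_{i-1}}{d\pi_i}\Big\|_i^2=\pi_{i-1}(e^{-\delta W})\,\pi_{i-1}(e^{\delta W})\le e^{\delta^2M^2/4}\le e^{\delta/4}.
\]
Apply Proposition \ref{prop:heat} to the positive and negative parts of $u_j$, and integrate over the parameters. This gives $\|G_k\|\le Ce^{\Delta/2}\|F_j\|$ for all $k\le j$. Summing \eqref{eq:tele} and using \eqref{eq:three}, we obtain
\[
\|F_j\|^2=\langle G_j,F\rangle\le CKe^{\Delta/2}\|F_j\|\sqrt{m\mathcal D}.
\]
So $\Var_\Pi F\le CK^3me^\Delta\mathcal D$. Bounded functions are dense, and so the relaxation time is at most $CK^4me^\Delta\le Cn^{10}(L+n)de^\Delta$. \qed

\subsection{Proof of Theorem \ref{thm:main}(a)}\label{app:smc}
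Put $\epsilon'=\epsilon/8$ and replace $W$ by $\min(W,M)$. As noted in Section \ref{sec:main}, this changes the target and the normalizing constant by at most $\epsilon'$, in total variation and relative error respectively.

Let $\Gamma_k=(\hat Z_k/Z_k)\eta_k$, and let $\mathcal F_k$ be the history through generation $k$, with $\mathcal F_{-1}$ trivial. The total mass $\Gamma_k(1)$ is $\mathcal F_{k-1}$-measurable. The particles of generation $k$ are conditionally independent and identically distributed. So for bounded $f$,
\[
\E[\Gamma_k(f)\mid\mathcal F_{k-1}]=\Gamma_{k-1}(T_kf),\qquad \Var(\Gamma_k(f)\mid\mathcal F_{k-1})\le\frac{\Gamma_k(1)}N\,\E[\Gamma_k(f^2)\mid\mathcal F_{k-1}],
\]
where the first identity is for $k\ge1$. By induction, $\E\Gamma_k(f)=\pi_k(f)$.

Fix $0\le f\le1$, and define $f_K=f$ and $f_{k-1}=T_kf_k$. Since $T_k$ preserves order, Proposition \ref{prop:heat} with $u_K\equiv1$ gives $\|f_k\|_k^2\le Ce^\Delta$. The sequence $\Gamma_k(f_k)$ is a martingale with mean $\pi(f)$. Write $\Gamma_K(f)-\pi(f)=\sum_{k=0}^KX_k$ as the sum of its increments, and let $A_k=\{\Gamma_k(1)\le K/\epsilon'\}\in\mathcal F_{k-1}$. The event $A_0$ always holds, so by Markov's inequality all the $A_k$ hold with probability at least $1-\epsilon'$. Moreover,
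\[
\E\Big(\sum_{k=0}^K\mathbf 1_{A_k}X_k\Big)^2\le\frac K{\epsilon'N}\sum_{k=0}^K\|f_k\|_k^2\le\frac{CK^2e^\Delta}{\epsilon'N}.
\]
Take $N=\lceil CK^2e^\Delta/\epsilon'^4\rceil$. By Chebyshev's inequality, $|\Gamma_K(f)-\pi(f)|\le\epsilon'$ with probability at least $1-2\epsilon'$.

The case $f\equiv1$ controls $\hat Z_K/Z_K=\Gamma_K(1)$. For general $f$, we have
\[
|\eta_K(f)-\pi(f)|\le|1-\Gamma_K(1)|+|\Gamma_K(f)-\pi(f)|,
\]
so $|\E\eta_K(f)-\pi(f)|\le6\epsilon'$. Adding the truncation error proves both accuracy claims. The number of evaluations is at most $CNKm\le Cn^{10}\epsilon^{-4}e^\Delta$. \qed

\subsection{Proof of Theorem \ref{thm:main}(b)}\label{app:lower}
For $0<a<\varrho$ and a unit vector $\xi$, define
\[
\ell_\xi(x)=\langle\xi,x\rangle-a\max(1,|x|/\varrho),\qquad H_\xi=\{\ell_\xi\ge0\},\qquad p=e^{-da^2/(2\varrho^2)} .
\]
Write $\hat x=x/|x|$. On $H_\xi$ we have
\begin{equation}\label{eq:cone}
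\langle\xi,\hat x\rangle\ge a/\varrho .
\end{equation}
The gradient of $\ell_\xi$ is $\xi$ for $|x|<\varrho$ and $\xi-(a/\varrho)\hat x$ for $|x|>\varrho$. So \eqref{eq:cone} gives $|\nabla\ell_\xi|\le1$ almost everywhere on $H_\xi$.

\begin{lemma}\label{lem:hide}
Let $U_0$ be a potential, and for each unit vector $\xi$ let $U_\xi$ agree with $U_0$ outside $H_\xi$. Consider an algorithm with at most $N$ queries, and let $\xi$ be uniform on the sphere. The runs on $U_0$ and $U_\xi$ with the same random seed coincide with probability at least $1-Np$. If the algorithm samples every $\pi_\xi\propto e^{-U_\xi}$ to accuracy $1/4$, and $\pi_\xi(H_\xi)\ge3/8$ for all $\xi$, then $N+1\ge1/(8p)$.
\end{lemma}

\begin{proof}
For a unit vector $v$ and $0\le t<1$, the probability that $\langle\xi,v\rangle\ge t$ is at most $e^{-dt^2/2}$ \cite{Tk}. By \eqref{eq:cone}, each fixed point lies in $H_\xi$ with probability at most $p$. The run on $U_0$ is independent of $\xi$. If its queries all avoid the closed set $H_\xi$, then the two runs coincide. This proves the first claim. Counting the output as one more point shows that the output on $U_\xi$ lies in $H_\xi$ with probability at most $(N+1)p$. Accuracy requires this probability to be at least $1/8$.
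\end{proof}

We may assume that $e^\Delta>100\sqrt{2B}$, since otherwise the theorem is trivial. Let $v_*$ attain the maximum in \eqref{eq:Delta}, and put
\[
t_*=\int_{v_*}^B\frac{dw}{\sqrt{\omega(w)}},\qquad z=\tau+t_*=\sqrt{2(B-v_*)}.
\]
Then $1\le\tau\le z\le\sqrt{2B}$. Define $a\in(0,\tau)$ and $\varrho$ by
\[
e^{a^2/2}=\frac{e^\Delta}{100\sqrt{2B}},\qquad \varrho^2=d+(z+1)^2 .
\]
Since $a^2/2\le B$ and $(z+1)^2\le8B$, the condition $d\ge B^2$ gives $p\le e^{8-a^2/2}\le C\sqrt B\,e^{-\Delta}$.

Let $\varphi(t)=B$ for $t\le0$. For $t>0$, define $\varphi$ by $\int_{\varphi(t)}^B\omega^{-1/2}=t$ until it reaches $0$, and let it equal $0$ afterwards. Set $W_\xi=\varphi\circ\ell_\xi$ and $W_0\equiv B$. These losses take values in $[0,B]$ and satisfy $|\nabla W|^2\le\omega(W)$, and they agree outside $H_\xi$.

Let $y=a+t_*\le z$. Let $E$ be the set of points whose $\xi$-coordinate lies in $[y,y+1/z]$ and whose component orthogonal to $\xi$ has squared length at most $d$. On $E$ we have $|x|\le\varrho$, so $\ell_\xi\ge t_*$ and $B-W_\xi\ge z^2/2$. The median of a $\chi^2$ variable is at most its mean, so
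\[
\gamma(E)\ge\frac{e^{-(y+1/z)^2/2}}{2z\sqrt{2\pi}}\ge\frac{e^{-y^2/2}}{23z}.
\]
Since $z^2-y^2\ge\tau^2-a^2$, we obtain
\[
\int_{H_\xi}e^{B-W_\xi}d\gamma\ge\frac{e^{(\tau^2-a^2)/2}}{23z}=\frac{100\sqrt{2B}}{23z}\ge4 .
\]
The integral over the complement of $H_\xi$ is at most $1$. Hence $\pi_\xi(H_\xi)\ge4/5$, and Lemma \ref{lem:hide} gives the bound for sampling. Also $\gamma(e^{-W_\xi})\ge4\gamma(e^{-W_0})$. So the two runs of a successful estimator differ with probability at least $1/2$, and the lemma gives $Np\ge1/2$. \qed

\section{Example Calculations}\label{app:ex}
Throughout this appendix, $b=R+r$, so $5\le b\le2R$.

\subsection{Proof of Theorem \ref{thm:lip}(a)}
The function $\Psi=U-|x|^2/2$ is $b$-Lipschitz, and $\pi\propto e^{-\Psi}\gamma$. Put $\bar\psi=\gamma(\Psi)$. Use one query to obtain $\psi=\Psi(X)$ with $X\sim\gamma$. Then $|\psi-\bar\psi|\le3b^2$ except with probability at most $2e^{-b^2}$.

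Let $\tilde\Psi$ be $\Psi$ clipped to the interval $[\psi-6b^2,\psi+6b^2]$. On the event above, $\tilde\Psi=\Psi$ wherever $|\Psi-\bar\psi|\le3b^2$. Hence
\[
e^{\bar\psi}\gamma\big(|e^{-\Psi}-e^{-\tilde\Psi}|\big)\le e^{-3b^2}+e^{-3b^2}\gamma\big(e^{2(\bar\psi-\Psi)}\big)\le2e^{-b^2}.
\]
Since $\gamma(e^{-\Psi})\ge e^{-\bar\psi}$, clipping changes the target by at most $2e^{-b^2}$ in total variation. The loss $\tilde\Psi-\psi+6b^2$ satisfies Assumptions \ref{ass} with $\omega\equiv b^2$ and $B=12b^2$. So $\Delta=b^2/8$, and Theorem \ref{thm:main}(a) with $\epsilon=1/8$ and $n\le Cb^2$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:lip}(b)}
In the notation of Appendix \ref{app:lower}, take $a=b/2$ and $\varrho=\sqrt d+2b$, and set
\[
U_0(x)=\tfrac12|x|^2,\qquad U_\xi(x)=\tfrac12|x|^2-b\max(\ell_\xi(x),0).
\]
We first check that $W=U_\xi-\frac12|x-r\xi|^2$ is $R$-Lipschitz. Its gradient is $r\xi$ outside $H_\xi$, and $-R\xi$ on $H_\xi\cap\{|x|<\varrho\}$. On the rest of $H_\xi$ it is $-R\xi+(ab/\varrho)\hat x$. By \eqref{eq:cone}, the squared length of this vector is at most
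\[
R^2-(2R-b)a^2b/\varrho^2\le R^2 .
\]
So $U_\xi\in\cL_d(R,r)$.

Let $f_0,f_1$ be the densities of $\mathcal N(0,I)$ and $\mathcal N(b\xi,I)$, and let $f=(f_0+f_1)/2$. The function $g=\frac12(2\pi)^{-d/2}e^{-U_\xi}$ is at most $\frac12\max(f_0,f_1)\le f$, and it equals $\frac12\max(f_0,f_1)$ on the ball $|x|\le\varrho$. By Gaussian concentration, $f$ has mass at most $e^{-b^2/2}$ outside this ball. Therefore
\[
\|\pi_\xi-f\|_{\mathrm{TV}}\le\int(f-g)\le\Phi(-b/2)+e^{-b^2/2}\le e^{-b^2/8}.
\]
The mixture $f$ gives mass $1/2$ to $\{\langle\xi,x\rangle\ge b/2\}$, so $\pi_\xi(H_\xi)\ge\frac12-2e^{-b^2/8}>\frac38$. Finally, $d\ge R^6$ implies
\[
\frac{da^2}{2\varrho^2}\ge\frac{b^2}8\Big(1-\frac{4b}{\sqrt d}\Big)\ge\frac{b^2}8-4 .
\]
Lemma \ref{lem:hide} gives the result. \qed

\subsection{Proof of Theorem \ref{thm:lip}(c)}
We recall the reflection coupling argument of \cite{CW,Eb}, which shows that $\pi$ satisfies a Poincar\'e inequality with constant
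\[
A=1+\sqrt{2\pi}\,R\,e^{R^2/2}.
\]
Mollification approximates $W$ uniformly and keeps it $R$-Lipschitz. So for this purpose we may assume that $W$ is smooth with bounded derivatives.

Couple two copies of the diffusion $dX_t=-\nabla U(X_t)\,dt+\sqrt2\,dB_t$ by reflection until they meet, and let them move together afterwards. Before they meet, their distance satisfies $d\rho_t\le(2R-\rho_t)\,dt+\sqrt8\,db_t$, where $b_t$ is a real Brownian motion. Define $f(0)=0$ and
\[
f'(\rho)=1+\frac R2\int_\rho^\infty\exp\Big(\frac{(\rho-2R)^2-(s-2R)^2}8\Big)\,ds .
\]
Then $1\le f'\le A$ on $[0,\infty)$, and $4f''+(2R-\rho)f'=-\rho\le-f/A$. It\^o's formula gives
\[
\E\rho_t\le\E f(\rho_t)\le Ae^{-t/A}\rho_0 .
\]
So the semigroup multiplies Lipschitz constants by at most $Ae^{-t/A}$. For each Lipschitz function, the variance under $\pi$ therefore decays as $O(e^{-2t/A})$. Lipschitz functions are dense in $L^2(\pi)$, so by the spectral theorem the generator has gap at least $1/A$. This is the Poincar\'e inequality.

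Now apply \eqref{eq:gap} with $V=|x-\theta|^2/2$ and $\Psi=W$. The relaxation time of RWM is at most $C(1+Ah^{-2})\le CdR^3e^{R^2/2}$. The function $U-|x|^2/2$ is $2R$-Lipschitz, so Gaussian concentration gives $\|d\gamma/d\pi\|_{L^2(\pi)}^2\le e^{4R^2}$. Hence $CR^2$ relaxation times suffice to reach accuracy $1/4$ from $\gamma$. \qed

\end{document}
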